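\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}_L^d}
\newcommand{\F}{\mathcal{F}_\theta}

\begin{document}
\title{An aggregation equation with degenerate diffusion:\\ a short proof of exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a periodic aggregation equation with porous medium diffusion of exponent $m$. For $m=2$, Chayes, Kim and Yao showed that solutions approach the uniform state exponentially fast whenever the interaction is below its transitional value. We give a short proof of this theorem, based on Parseval's identity and the inequality $\log z\le z-1$. It requires no continuity estimate, no analysis of stationary states and no time-uniform bound on the density from above or below. The constants are explicit. One further step gives the exact optimal rate, and the method also applies to weak interactions when $1<m<2$.
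\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of nonnegative weak solutions of
\begin{equation}\label{pde}
\rho_t=\Delta(\rho^m)+\varepsilon\,\nabla\cdot(\rho\nabla V*\rho)\quad\text{in }\T\times[0,\infty),
\qquad \varepsilon:=\theta L^{d(2-m)}.
\end{equation}
Here $\T$ is the torus of side $L$ in dimension $d\geq1$, $1<m\le2$, $\theta\geq0$, and $V\in C^2(\T)$ is even. The total mass is normalized to $1$, so that the uniform state is $\rho_0:=L^{-d}$. Equations of this kind describe populations which attract at a distance and disperse when crowded (see \cite{tbl}). The associated free energy is
\[
\F(\rho):=\int_{\T}\frac{\rho^m-\rho}{m-1}+\frac{\varepsilon}{2}\,\rho\,(V*\rho)\,dx .
\]

When $m=2$, the uniform state is linearly stable below a value $\theta^\sharp$ determined by the Fourier coefficients of $V$, and unstable above it. The main theorem of Chayes, Kim and Yao \cite[Theorem 4.6]{cky} states that for every $\theta<\theta^\sharp$ and all bounded initial data, both $\F(\rho)-\F(\rho_0)$ and $\|\rho-\rho_0\|_{L^2}$ decay exponentially. This is the theorem we reprove.

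The proof in \cite{cky} follows the free energy, whose dissipation $\int\rho|\nabla(2\rho+\theta V*\rho)|^2$ degenerates where $\rho$ vanishes. Most of the effort therefore goes into showing that $\rho>\rho_0/2$ at late times. This takes a time-uniform $L^\infty$ bound, DiBenedetto's continuity theorem \cite{dib}, the extraction of a limit along $t_n\to\infty$, and the regularity and identification of that limit. The resulting waiting time is not quantitative. The later convergence theorem of Carrillo and Gvalani \cite{cg} also rests on equicontinuity.

\medskip
\noindent$\bullet$ {\it Decay without regularity}\hspace{.25cm}
We follow instead the Boltzmann entropy $H=\int\rho\log(\rho/\rho_0)$. In its dissipation the degenerate factor $\rho$ cancels. For $m=2$, what remains is a quadratic form with constant coefficients, which is positive definite exactly when $\theta<\theta^\sharp$. Since $\rho_0H\le\|\rho-\rho_0\|_{L^2}^2$, the entropy decays exponentially from time zero. The free energy is monotone and is bounded by the same quadratic form, so it inherits the decay (Theorem \ref{main}).

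The use of $H$ in such problems has many precedents. For $m=1$ and small interaction it appears in \cite{cgps}, and for a degenerate nonlocal Cahn--Hilliard equation in \cite{epps}. J\"ungel, Portisch and Zurek \cite{jpz} exploit the fact that, for positive definite kernels, the entropy and the quadratic energy both decrease. Two works are closest to ours. Carrillo, Chen, Wang, Wang and Zhang \cite{ccwwz} use an entropy argument to prove exponential stability up to the first bifurcation for a one-dimensional Keller--Segel system with quadratic diffusion, whose solutions are known to be uniformly bounded. Lin and Rigollet \cite{lr} treat interaction flows without diffusion and control the energy gap through the entropy, obtaining decay $o(1/t)$ with no lower bound on the density. Our contribution is to observe that these ideas combine to give the full theorem of \cite{cky} directly from the weak formulation, with no time-uniform upper bound either.

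\medskip
\noindent$\bullet$ {\it Rates}\hspace{.25cm}
Let $\lambda$ be the spectral gap of the equation linearized at $\rho_0$. Theorem \ref{main} gives the free energy the rate $\lambda$, as does the proof in \cite{cky}. It is indicated in \cite[Remark 4.7]{cky} that a longer waiting time recovers, asymptotically, the linearized rate $2\lambda$. We reach $2\lambda$ itself by one application of the Sobolev inequality (Theorem \ref{sharp}). For $1<m<2$ we obtain exponential decay under the explicit condition $\varepsilon\|V\|_{L^{1/(m-1)}}<m$ (Theorem \ref{weak}). The regularity results of \cite[Sections 2--3]{cky} are of separate interest, and we neither use nor reprove them.

\medskip
The paper is arranged as follows. Section 2 justifies the entropy identity for weak solutions, using a standard chain rule whose proof is recalled in the appendix. Section 3.1 proves the main theorem. Sections 3.2 and 4 are supplements on the optimal rate and on the case $1<m<2$.

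\section{Dissipation of Entropy for Weak Solutions}

Integrals without a domain are over $\T$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}(\T)$ with $H^1(\T)$. We use the same notion of solution as \cite{cky}.

\begin{definition}[Weak Solution]
A function $\rho\ge0$ is a weak solution of Eq.\eqref{pde} if, for each $T<\infty$,
\[
\rho\in L^\infty(\T\times[0,T]),\qquad \rho^m\in L^2(0,T;H^1),\qquad \rho_t\in L^2(0,T;H^{-1}),
\]
and, for almost every $t$ and all $\phi\in H^1(\T)$,
\begin{equation}\label{weakform}
\langle\rho_t,\phi\rangle=-\int\big(\nabla\rho^m+\varepsilon\rho\,\nabla V*\rho\big)\cdot\nabla\phi\,dx .
\end{equation}
\end{definition}

\begin{theorem}[Bertozzi--Slep\v{c}ev \cite{bs}]
Every nonnegative $\rho(\cdot,0)\in L^\infty(\T)$ is the initial value of exactly one weak solution, and this solution belongs to $C([0,\infty);L^p(\T))$ for $1\le p<\infty$.
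\end{theorem}

From now on $\rho$ is such a solution with initial mass $1$. The choice $\phi=1$ shows that the mass is conserved. We set
\[
u:=\rho-\rho_0,\qquad H(t):=\int\rho\log\frac{\rho}{\rho_0}\,dx .
\]
Thus $u$ has mean zero, and $H\ge0$ by Jensen's inequality.

Convex functionals of $\rho$ can be differentiated by the following chain rule (cf.\ \cite{al}).

\begin{lemma}\label{chain}
Let $G$ be continuous on $[0,\infty)$. Let $\xi(t)\in L^2(\T)$ for all $t\geq 0$, with $\xi\in L^2(0,T;H^1)$ for all $T$. Suppose that
\[
G(s)-G(t)\ge\int\xi(t)\,\big(\rho(s)-\rho(t)\big)\,dx\qquad\text{for all }s,t\ge0 .
\]
Then $G$ is locally absolutely continuous and $G'=\langle\rho_t,\xi\rangle$ almost everywhere.
\end{lemma}

Formally, the next lemma is Eq.\eqref{weakform} with $\phi=\log\rho$.

\begin{lemma}\label{entropy}
We have $\rho,\ \rho^{m/2}\in L^2(0,T;H^1)$ for all $T$. The entropy is locally absolutely continuous and $H'=-D$ almost everywhere, where
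\begin{equation}\label{defD}
D:=m\int_{\{\rho>0\}}\rho^{m-2}|\nabla\rho|^2\,dx+\varepsilon\int\nabla\rho\cdot(V*\nabla\rho)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\delta<1$ put $w:=\max\{\rho,\delta\}$ and $h_\delta(z):=\int_0^z\log\max\{y,\delta\}\,dy$. The function $h_\delta$ is convex and differs from $z\log z-z$ by at most $\delta$. Both $w$ and $h_\delta'(\rho)=\log w$ are Lipschitz functions of $\rho^m$, so they lie in $L^2(0,T;H^1)$. Their gradients vanish almost everywhere on $\{\rho\le\delta\}$, and elsewhere $w=\rho$. Hence Lemma \ref{chain} with $\xi=\log w$ and Eq.\eqref{weakform} give
\begin{equation}\label{trunc}
\int h_\delta(\rho(0))-h_\delta(\rho(T))\,dx
=\int_0^T\!\!\int m\,w^{m-2}|\nabla w|^2+\varepsilon\nabla w\cdot(\nabla V*\rho)\,dx\,dt .
\end{equation}

Fix $T$. The left side is bounded uniformly in $\delta$, and $|\nabla V*\rho|\le\|\nabla V\|_\infty$. Also $w^{m-2}$ has a positive lower bound independent of $\delta$, since $m\le2$ and $\rho$ is bounded up to time $T$. By Young's inequality, $\nabla w$ and $\nabla w^{m/2}$ are therefore bounded in $L^2(\T\times(0,T))$. As $w\to\rho$ uniformly, the first assertion follows.

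In particular $\nabla w=\mathbf 1_{\{\rho>\delta\}}\nabla\rho$, and $\nabla\rho=0$ almost everywhere on $\{\rho=0\}$. Let $\delta\to0$ in Eq.\eqref{trunc}, using monotone convergence for the first term on the right and dominated convergence for the second. By conservation of mass, the limit reads $H(0)-H(T)=\int_0^TD\,dt$.
\end{proof}

\section{The Case $m=2$: Decay Via Entropy}

In this section $m=2$, so $\varepsilon=\theta$. For $k\in\frac{2\pi}{L}\mathbb Z^d$ let $\hat f(k):=\int f(x)e^{-ik\cdot x}dx$. The coefficients $\hat V(k)$ are real because $V$ is even. The transitional value $\theta^\sharp\in(0,\infty]$ is given by
\[
\frac1{\theta^\sharp}:=\frac12\sup_{k\neq0}\,\max\{-\hat V(k),0\},
\]
and we assume throughout that $\theta<\theta^\sharp$. The operator $Af:=f+\frac\theta2V*f$ has symbol $\sigma(k):=1+\frac\theta2\hat V(k)$, and
\[
0<a:=1-\frac{\theta}{\theta^\sharp}\ \le\ \sigma(k)\ \le\ b:=1+\frac\theta2\|V\|_1\qquad(k\ne0).
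\]
The linearization of Eq.\eqref{pde} at $\rho_0$ is $u_t=2\rho_0\Delta Au$. Its spectral gap is
\[
\lambda:=2\rho_0\min_{k\ne0}|k|^2\sigma(k).
\]
With $\mu:=2\min_{k\neq 0}|k|^2=8\pi^2/L^2$, we have
\begin{equation}\label{gap}
a\mu\rho_0\le\lambda\le b\mu\rho_0 .
\end{equation}

Let $E(t):=\F(\rho(t))-\F(\rho_0)$. Since $u$ has mean zero and $V*\rho_0$ is constant, Parseval's identity gives
\begin{align*}
E&=\int u\,Au\,dx=\frac1{L^d}\sum_{k\ne0}\sigma(k)|\hat u(k)|^2,\\
D&=2\int\nabla u\cdot\nabla Au\,dx=\frac2{L^d}\sum_{k\ne0}|k|^2\sigma(k)|\hat u(k)|^2 .
\end{align*}
Comparing term by term, we obtain
\begin{equation}\label{compare}
a\|u\|_2^2\le E\le b\|u\|_2^2,\qquad \lambda\|u\|_2^2\le\rho_0D,\qquad \mu E\le D .
\end{equation}
Statements involving $D$ are understood for almost every $t$.

\subsection{Exponential decay in the subcritical case}

\begin{theorem}\label{main}
Let $m=2$, let $V\in C^2(\T)$ be even, and let $\theta<\theta^\sharp$. Let $\rho$ be the weak solution of Eq.\eqref{pde} with bounded nonnegative initial data of mass $1$. Then for all $t\ge0$,
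\begin{equation}\label{decay}
a\,\|\rho(t)-\rho_0\|_2^2\ \le\ \F(\rho(t))-\F(\rho_0)\ \le\ b\,\|\rho(0)-\rho_0\|_2^2\;e^{1-\lambda t}.
\end{equation}
In particular,
\[
0\le\F(\rho(t))-\F(\rho_0)\le C_1e^{-\rho_0c't/L^2},\qquad
\|\rho(t)-\rho_0\|_2\le C_2e^{-\rho_0c't/L^2},
\]
where $c'=4\pi^2(1-\theta/\theta^\sharp)$, $C_1=eb\|\rho(0)-\rho_0\|_2^2$ and $C_2=(C_1/a)^{1/2}$.
\end{theorem}

\begin{proof}
By the inequality $\log z\le z-1$ and Eq.\eqref{compare},
\[
H\le\int\rho\Big(\frac\rho{\rho_0}-1\Big)dx=\frac{\|u\|_2^2}{\rho_0}\le\frac D\lambda .
\]
Since $H'=-D$, it follows that
\begin{equation}\label{Hdecay}
H(t)\le H(0)\,e^{-\lambda t},\qquad\text{with }\ \rho_0H(0)\le\|u(0)\|_2^2 .
\end{equation}

Next, $E$ is a nonnegative, hence convex, quadratic form on functions of mean zero. Its gradient $2Au$ lies in $L^2(0,T;H^1)$ by Lemma \ref{entropy}, and the flux in Eq.\eqref{weakform} equals $2\rho\nabla Au$. So Lemma \ref{chain} gives
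\[
E'=\langle\rho_t,2Au\rangle=-4\int\rho\,|\nabla Au|^2dx\le0 .
\]
Consequently, for $t\ge1/\lambda$,
\begin{equation}\label{window}
E(t)\le\lambda\int_{t-1/\lambda}^tE\,ds\le\frac\lambda\mu\int_{t-1/\lambda}^tD\,ds\le b\rho_0\,H(t-1/\lambda),
\end{equation}
where the last step uses Eq.\eqref{gap} and $H(t)\ge0$. Together with Eq.\eqref{Hdecay}, this is the upper bound in Eq.\eqref{decay}. For $t\le1/\lambda$ that bound follows from $E(t)\le E(0)\le b\|u(0)\|_2^2$. The lower bound is part of Eq.\eqref{compare}. The last assertion holds because $\lambda/2\ge\rho_0c'/L^2$ by Eq.\eqref{gap}.
\end{proof}

\begin{remark}
This completes the proof of \cite[Theorem 4.6]{cky}. The constants there may depend on the initial data in an unspecified way. Here the rate is independent of the data, which enter only through $\|\rho(0)-\rho_0\|_2$.
\end{remark}

\subsection{The optimal rate}

Near $\rho_0$, the bound $\rho_0H\le\|u\|_2^2$ loses a factor of two. We recover it by keeping one more term of the logarithm. Related uses of nonlinear entropy inequalities to improve rates can be found in \cite{cdgj}.

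\begin{theorem}\label{sharp}
Under the assumptions of Theorem \ref{main}, for all $t\geq0$,
\[
a\|u(t)\|_2^2\le E(t)\le b\Lambda\|u(0)\|_2^2\,e^{2-2\lambda t},\qquad
\Lambda:=\exp\big(4dK\,H(0)^{1/(2d)}\big),
\]
where $K$ depends only on $d$ and $b/a$. Thus $\|\rho(t)-\rho_0\|_2=O(e^{-\lambda t})$.
\end{theorem}

\begin{proof}
Let $\eta:=u/\rho_0\ge-1$, $\gamma:=1/(2d)$ and $p:=2+2\gamma\le3$. Then
\[
(1+\eta)\log(1+\eta)-\eta\le\tfrac12\eta^2+\tfrac12|\eta|^p .
\]
For $\eta\ge0$ this follows from Taylor's formula, since the left side has second derivative at most $1$. For $\eta\le0$ it follows from $\log(1+\eta)\le\eta-\eta^2/2$ and $|\eta|^3\le|\eta|^p$. The integral of the left side against $\rho_0\,dx$ is $H$.

Put $X:=D/(2\lambda)$. By Eq.\eqref{compare}, $\frac12\rho_0\int\eta^2\le X$. The exponent $p$ is below the Sobolev exponent and $\eta$ has mean zero. So the Sobolev--Poincar\'e inequality, the bound $2a\|\nabla u\|_2^2\le D$ and Eq.\eqref{gap} give
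\[
\Big(\rho_0\int|\eta|^p\,dx\Big)^{2/p}\le C_dL^2\rho_0\int|\nabla\eta|^2dx\le\frac{C_dL^2}{2a\rho_0}\,D\le8\pi^2C_d\,\frac ba\,X .
\]
Hence $H\le X+KX^{1+\gamma}$ with $K=K(d,b/a)$. Considering the cases $X\geq H$ and $X<H$ separately, we get $X\ge H-KH^{1+\gamma}$. By Eq.\eqref{Hdecay},
\[
H'=-2\lambda X\le-2\lambda\big(1-KH(0)^\gamma e^{-\gamma\lambda t}\big)H ,
\]
which integrates to $H(t)\le\Lambda H(0)e^{-2\lambda t}$. For $t\ge1/\lambda$ we insert this in Eq.\eqref{window}. For $t\le1/\lambda$ we again use $E(t)\le E(0)$.
\end{proof}

\begin{remark}
No better rate holds for all solutions. Let $k$ attain the minimum defining $\lambda$, and take $\rho(x,0)=\rho_0(1+\alpha\cos k\cdot x)$ with $0<\alpha\le1$. Eq.\eqref{pde} can be written as
\[
u_t=2\rho_0\Delta Au+\Delta(u^2)+\theta\nabla\cdot(u\nabla V*u).
\]
By Theorem \ref{sharp}, therefore,
\[
\Big|\frac{d}{dt}\hat u(k,t)+\lambda\hat u(k,t)\Big|\le\big(|k|^2+\theta|k|\,\|\nabla V\|_1\big)\|u\|_2^2\le C\alpha^2e^{-2\lambda t},
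\]
with $C$ independent of $\alpha$. Since $\hat u(k,0)=\alpha/2$, we find $|e^{\lambda t}\hat u(k,t)-\alpha/2|\le C\alpha^2/\lambda$. For small $\alpha$ this gives $L^{d/2}\|u(t)\|_2\ge|\hat u(k,t)|\ge\frac\alpha4e^{-\lambda t}$ for all $t$.
\end{remark}

\section{The Case $1<m<2$: An Explicit Range of Weak Interaction}

When $m<2$ the dissipation is no longer quadratic. In place of Parseval's identity we use the inequalities of H\"older and Young, as is done for linear diffusion in \cite{css}.

\begin{theorem}\label{weak}
Let $1<m<2$, let $V\in C^2(\T)$ be even, and suppose that
\[
\kappa:=m-\theta L^{d(2-m)}\|V\|_{1/(m-1)}>0 .
\]
Let $\rho$ be the weak solution of Eq.\eqref{pde} with bounded nonnegative initial data of mass $1$. Then
\[
|\F(\rho(t))-\F(\rho_0)|+\|\rho(t)-\rho_0\|_2^2\le Ce^{-\lambda_mt},\qquad
\lambda_m:=\frac{16\pi^2(m-1)\kappa}{m^2L^2}\,\rho_0^{m-1},
\]
where $C$ depends only on $m,d,L,\theta,V$ and $\|\rho(0)\|_\infty$.
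\end{theorem}

\begin{proof}
Set
\[
I:=\int_{\{\rho>0\}}\rho^{m-2}|\nabla\rho|^2dx=\frac4{m^2}\|\nabla\rho^{m/2}\|_2^2,\qquad
S:=\int(\rho^m-\rho_0^m)\,dx\geq 0 .
\]
With $p=2/(3-m)$, H\"older's inequality gives $\|\nabla\rho\|_p^2\le I\,\|\rho\|_1^{2-m}=I$. Since $2/p+(m-1)=2$, Young's convolution inequality bounds the absolute value of the last integral in Eq.\eqref{defD} by $\|V\|_{1/(m-1)}I$. Thus $D\ge\kappa I$.

By Jensen's inequality the mean of $\rho^{m/2}$ is at most $\rho_0^{m/2}$. Hence Poincar\'e's inequality gives $S\le(L/2\pi)^2\|\nabla\rho^{m/2}\|_2^2$. Also, $\log z\le(z^{m-1}-1)/(m-1)$ gives $(m-1)\rho_0^{m-1}H\le S$. Altogether $D\ge\lambda_mH$, and so
\[
H(t)\le H(0)e^{-\lambda_mt}.
\]

This decay forces $\rho$ to stay bounded. For $q\ge2$ apply Lemma \ref{chain} with $\xi=q\rho^{q-1}$, drop the nonpositive diffusion term, and integrate by parts. Using the Csisz\'ar--Kullback--Pinsker inequality $\|u\|_1^2\le2H$, we get
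\[
\frac d{dt}\int\rho^q\,dx\le\varepsilon(q-1)\int\rho^q\,(\Delta V*u)\,dx\le q\,\varepsilon\|\Delta V\|_\infty\sqrt{2H}\int\rho^q\,dx .
\]
Integrating in time and letting $q\to\infty$,
\[
\|\rho(t)\|_\infty\le M:=\|\rho(0)\|_\infty\exp\Big(\frac{2\varepsilon}{\lambda_m}\|\Delta V\|_\infty\sqrt{2H(0)}\Big).
\]
Here $H(0)\le\log(\|\rho(0)\|_\infty/\rho_0)$. Since $(z\log z)''\ge1/M$ on $(0,M]$, Taylor's formula at $\rho_0$ gives $\|u\|_2^2\le2MH$, which proves the $L^2$ estimate.

Finally, for $\eta\ge-1$ concavity gives $(1+\eta)^{m-1}\le1+(m-1)\eta$, and hence $(1+\eta)^m\le1+m\eta+(m-1)\eta^2$. Taking $\eta=u/\rho_0$ we find $S\le(m-1)\rho_0^{m-2}\|u\|_2^2$. Therefore
\[
|\F(\rho)-\F(\rho_0)|=\Big|\frac S{m-1}+\frac\varepsilon2\int u\,(V*u)\,dx\Big|
\le\Big(\rho_0^{m-2}+\frac\varepsilon2\|V\|_1\Big)\|u\|_2^2 .\qedhere
\]
\end{proof}

\begin{remark}
Theorem 5.5 of \cite{cky} assumes that $\theta$ is small and that the stationary state is unique. The uniqueness is verified there for small $\theta L^{d(2-m)}$. Theorem \ref{weak} recovers the resulting unconditional statement, with the same scaling $L^{-2-d(m-1)}$ of the rate. It makes no claim under the uniqueness assumption alone.
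\end{remark}

\section{Appendix: Proof of Lemma \ref{chain}}

\begin{proof}
For $\tau>0$ let $v_\tau(t):=(\rho(t+\tau)-\rho(t))/\tau$. The hypothesis, applied to the times $t$ and $t+\tau$ in both orders, gives
\[
\langle v_\tau(t),\xi(t)\rangle\le\frac{G(t+\tau)-G(t)}\tau\le\langle v_\tau(t),\xi(t+\tau)\rangle
\]
for almost every $t$. Integrate over $(0,T)$ and let $\tau\to0$. Since $v_\tau(t)$ is the average of $\rho_t$ over $[t,t+\tau]$, we have $v_\tau\to\rho_t$ in $L^2(0,T;H^{-1})$. Also $\xi(\cdot+\tau)\to\xi$ in $L^2(0,T;H^1)$. So both outer terms tend to $\int_0^T\langle\rho_t,\xi\rangle\,dt$. The middle term tends to $G(T)-G(0)$, because $G$ is continuous.
\end{proof}

\begin{thebibliography}{CCWWZ}

\bibitem[AL]{al} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.}, 183(1983): 311--341.

\bibitem[BS]{bs} A. Bertozzi and D. Slep\v{c}ev, Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion, \emph{Commun. Pure Appl. Anal.}, 9(2010): 1617--1637.

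\bibitem[CCWWZ]{ccwwz} J. A. Carrillo, X. Chen, Q. Wang, Z. Wang and L. Zhang, Phase transitions and bump solutions of the Keller--Segel model with volume exclusion, arXiv:1904.11937.

\bibitem[CDGJ]{cdgj} J. A. Carrillo, J. Dolbeault, I. Gentil and A. J\"ungel, Entropy-energy inequalities and improved convergence rates for nonlinear parabolic equations, \emph{Discrete Contin. Dyn. Syst. Ser. B}, 6(2006): 1027--1050.

\bibitem[CG]{cg} J. A. Carrillo and R. S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, arXiv:1912.01965.

\bibitem[CGPS]{cgps} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, arXiv:1806.01719.

\bibitem[CSS]{css} J. A. Carrillo, Y. Salmaniw and J. Skrzeczkowski, Well-posedness of aggregation-diffusion systems with irregular kernels, arXiv:2406.09227.

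\bibitem[CKY]{cky} L. Chayes, I. Kim and Y. Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, arXiv:1204.3938.

\bibitem[Dib]{dib} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, \emph{Indiana Univ. Math. J.}, 32(1983): 83--118.

\bibitem[EPPS]{epps} C. Elbar, B. Perthame, A. Poiatti and J. Skrzeczkowski, Nonlocal Cahn--Hilliard equation with degenerate mobility: incompressible limit and convergence to stationary states, arXiv:2305.06239.

\bibitem[JPZ]{jpz} A. J\"ungel, S. Portisch and A. Zurek, Nonlocal cross-diffusion systems for multi-species populations and networks, arXiv:2104.06292.

\bibitem[LR]{lr} Z. Lin and P. Rigollet, Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies, arXiv:2609.27008.

\bibitem[TBL]{tbl} C. M. Topaz, A. L. Bertozzi and M. A. Lewis, A nonlocal continuum model for biological aggregation, \emph{Bull. Math. Biol.}, 68(2006): 1601--1623.

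\end{thebibliography}
\end{document}
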